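\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\dom}{\operatorname{dom}}

\title{The Seed Length of Extracting Multimergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-part $s$-where random source consists of $t$ strings, some unknown $s$ of which are uniform and independent. An extracting multimerger uses a seed to turn such a source into $m$ bits that are $\eps$-close to uniform. For $(t,s)=(2,1)$, Kopparty and N proved that the seed needs $\log m+\log\frac1\eps-O(1)$ bits. We treat all $t$ and $s$. With $\beta=1-s/t$, we show:
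\begin{itemize}
\item If $\beta$ is bounded away from $0$ and $\eps$ is small, the optimal seed length is
$$\log\Big(\frac ts\Big(m+\log\frac1\eps\Big)+\log t\Big)+2\log\frac1\eps\pm O(1).$$
\item For every $\beta$, and $\eps$ below a small multiple of $\beta$, it is $\log\frac{tm}{s}+2\log\frac{\beta}{\eps}\pm O(\log\log\frac t\eps)$. For long outputs we determine it up to an absolute constant, except when $\beta$ lies in a window between two powers of $1/\log t$. The answers on the two sides of the window are different.
\item The seed must grow like $\log m$ for every $\eps<\beta$, and need not grow at all for $\eps>\beta$.
\end{itemize}
\end{abstract}

\section{Introduction}

We ask how much seed is needed to extract randomness from a tuple $(X_1,\dots,X_t)$ of strings in which some unknown $s$ parts are uniform and independent. The other $b=t-s$ parts, which we call bad, may depend on them arbitrarily. Throughout, $\beta=b/t$ is the fraction of bad parts.

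Kopparty and N~\cite{KN} introduced extractors for these sources, calling them \emph{extracting mergers} when $s=1$ and \emph{extracting multimergers} in general. Their main theorem concerns $(t,s)=(2,1)$: extracting $m$ bits with error $2^{-\Omega(m)}\le\eps<1/40$ takes a seed of length $\log m+\log\frac1\eps-O(1)$. In the other direction, they truncate every part and apply a standard extractor. For $m\ge s$ and constant $\eps$ this uses a seed of length $\log(bm/s)+O(1)$. Their bounds leave open the dependence on $\eps$, on $t$ and on $s$. In particular, their lower bound says nothing when most parts are uniform.

\subsection{Overview of results}

Let $d^*=d^*(t,s,m,\eps)$ be the least seed length of a strong multimerger whose parts are sufficiently long (Definition~\ref{def}). The letters $c$ and $C$ stand for small and large absolute constants.

\medskip\noindent
{\bf Theorem A.} {\em If $\beta\ge\delta>0$ and $\eps\le c\delta$, then
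$$d^*=\log\Big(\frac ts\Big(m+\log\frac1\eps\Big)+\log t\Big)+2\log\frac1\eps\pm O_\delta(1).$$}

The term $\log t$ cannot be seen when $s=1$. It shows, for example, that extracting one bit with small constant error from a source with $t/2$ uniform parts takes $\log\log t\pm O(1)$ bits of seed.

When $\beta$ tends to $0$, the answer changes. For $\eps\le\beta\le1/2$, put
$$\kappa=\min\Big\{b,\ \frac1\beta,\ \frac{\log(1/\eps)}{\log(1/\beta)}\Big\}\ge1.$$

\noindent
{\bf Theorem B.} {\em Let $\eps\le c\beta$.
\begin{enumerate}
\item For all $t,s,m$, we have $d^*=\log\frac{tm}s+2\log\frac\beta\eps\pm O(\log\log\frac t\eps)$.
\item If $\beta\le1/2$ and $m\ge m_0(t,\eps)$, then, with absolute implied constants,
$$2^{d^*}=\begin{cases}\Theta(\beta m/\eps^2)&\text{if }\beta\log t\ge C\log(1/\beta),\\[2pt]
\Theta(\kappa\beta^2m/\eps^2)&\text{if }\beta\le1/\log^3t.\end{cases}$$
\end{enumerate}}

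So for long outputs, truncation is optimal once $\beta\ge C\log\log t/\log t$. With a single bad part, it wastes $\log t-O(1)$ bits of seed. Finally, we locate the error at which the lower bound of~\cite{KN} disappears.

\medskip\noindent
{\bf Theorem C.} {\em Fix $t,s,\eps$ and let $m\to\infty$. If $\eps<\beta$, then $d^*=\log m\pm O(1)$. If $\eps>\beta$, then $d^*=O(1)$.}

\medskip
For two parts, this replaces $1/40$ by the optimal $1/2$. The lower bounds behind Theorems A, B(1) and C also have versions for weak multimergers (Theorems~\ref{threshold}, \ref{main} and~\ref{logt}).

We do not obtain a formula with additive error $O(1)$ for all parameters. For $\eps\le c\beta$, what remains is $\beta\to0$ with short outputs, and the window between the two cases of Theorem B(2). There the uncertainty is $O(\log\log(t/\eps))$ bits.

\subsection{Projections of covers}

Two of our lower bounds pass through the question, raised in~\cite{KN}, of how small the projections of a partition can be. If $K$ sets cover a $t$-dimensional cube, Shearer's lemma gives an $s$-dimensional projection of density $K^{-s/t}$. We need density more than $1/2$, with $K$ as large as $t^{c\beta}$. We prove this in Section~\ref{sec:cover}, using a zero-sum game between a player who fixes coordinates and a player who frees them.

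\subsection{Related work}

Mergers originate with Ta-Shma~\cite{TS}; see~\cite{DKSS} for the condensing regime. The tight bounds for general extractors are due to Radhakrishnan and Ta-Shma~\cite{RT}. Attacking a merger with a random test is the starting point of~\cite{KN}, and we keep it. Our sources are also known as non-oblivious symbol-fixing sources, and seedless condensers for them are studied in~\cite{CGR}.

Seedless multimergers are one-round coin-flipping protocols. We use the resilient functions of Ajtai and Linial~\cite{AL}, in Meka's form~\cite{Meka}. On the impossibility side, the Boolean cube is treated in~\cite{KKL}, and many outcomes with one-bit messages in~\cite{CGRS}. For arbitrary alphabets, Chattopadhyay and Gurumukhani~\cite{CG} recently showed that $O(t/\sqrt{\log t})$ players can force one of two outcomes, and a note of Friedgut~\cite{Fri} gives $O(t/\log t)$. Our application needs polynomially many outcomes over arbitrary alphabets, so we give a separate proof. Its analytic ingredient is the global hypercontractivity of Keevash, Lifshitz, Long and Minzer~\cite{KLLM} (see also~\cite{Zhao}).

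Links between Gaussian width and estimation error, similar to Lemma~\ref{channel}, appear in work of Pathak and Zhivotovskiy~\cite{PZ} and of Zadik~\cite{Zad}.

\subsection{Organization}

Section~\ref{sec:def} has the definitions and Section~\ref{sec:up} the constructions. Section~\ref{sec:low} proves the basic lower bounds and Theorem C. Section~\ref{sec:cover} treats covers and completes Theorem A. Section~\ref{sec:long} completes Theorem B.

\section{Sources and Multimergers}\label{sec:def}

Logarithms and entropies are in base $2$, and $1\le s<t$. We write $\Omega=\{0,1\}^n$, $D=2^d$, $M=2^m$, and use $\mu$ for the uniform measure on any finite set. A \emph{coalition} is a set $B\subseteq[t]$ with $|B|\le b$. We write $x_{-B}$ for the parts of $x$ outside $B$, and $\Pi_{-B}A=\{x_{-B}:x\in A\}$. Unless specified otherwise, $x$ is uniform in expectations.

\begin{definition}[Multimergers]\label{def}
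A random $X\in\Omega^t$ is \emph{$s$-where random} if $X_S$ is uniform for some $S$ of size $s$. Let $J\in[D]$ be an independent uniform seed. A function $E:\Omega^t\times[D]\to[M]$ is a \emph{weak $(\eps,s)$-multimerger} if $E(X,J)$ is $\eps$-close to uniform for every such $X$. It is \emph{strong} if $(J,E(X,J))$ is $\eps$-close to uniform for every such $X$. We let $d^*$ be the least $d$ for which a strong one exists for some $n$.
\end{definition}

\paragraph{Note on the definitions.} The definition in~\cite{KN} asks for error $\eps$ on a $1-\eps$ fraction of the seeds. Such a function is strong with error $2\eps$, so our lower bounds apply to it. Our upper bounds are for Definition~\ref{def}. Appending the seed turns a strong multimerger into a weak one with $m+d$ output bits.

\medskip
We use two standard facts.
\begin{itemize}
\item[(F1)] (Han's inequalities.) If $X=(X_1,\dots,X_r)$ has independent parts, then for every $Y$,
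$$\textstyle\sum_iI(X_i;Y)\le I(X;Y)\le\sum_iI(X_i;Y\mid X_{-i}).$$
Also, the average of $I(X_S;Y)$ over sets $S$ of size $s$ is at most $\frac srI(X;Y)$.
\item[(F2)] If an event has probability at least $a$ under the law of $(X,Y)$, and at most $a_0$ under the product of the marginals, then $I(X;Y)\ge a\log(1/a_0)-1$.
\end{itemize}

\section{Multimergers with short seed exist}\label{sec:up}

Both constructions first condense the source without a seed and then apply the following extractor.

\begin{lemma}\label{ext}
For all $\ell,d,m,\eps$ there is a map $\mathrm{Ext}:\{0,1\}^\ell\times[D]\to[M]$ with the following property. For every integer $0\le\Delta\le\ell-m-2\log\frac1\eps$ and every $Z$ of min-entropy at least $\ell-\Delta$, the pair $(J,\mathrm{Ext}(Z,J))$ is within $\eps+2\sqrt{\Delta/D}$ of uniform.
\end{lemma}
\begin{proof}
Choose the map at random. It suffices to treat $Z$ uniform on a set of size $k=2^{\ell-\Delta}\ge M/\eps^2$. There are at most $e^{2\Delta k}$ such sets (exactly one if $\Delta=0$), and $2^{DM}$ tests. By Hoeffding's inequality, a given set and test exceed the stated error with probability at most $\exp(-2Dk(\eps^2+4\Delta/D))\le e^{-2DM-8\Delta k}$. Summing over sets, tests and $\Delta$ gives less than $1$.
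\end{proof}

\subsection{Condensing with a cover}

\begin{theorem}\label{up1}
We have $2^{d^*}\le C\big(\frac bs(m+\log\frac1\eps)+\log t\big)/\eps^2$.
\end{theorem}
\begin{proof}
Let $\lambda=m+\lceil2\log\frac1\eps\rceil$. We give a seedless map to some $\{0,1\}^\ell$ whose output has min-entropy at least $\ell-\Delta\ge\lambda$, where $\Delta=O(\lambda b/s+\log t)$. Lemma~\ref{ext} with $D\ge4\Delta/\eps^2$ then gives error $2\eps$, and we rescale $\eps$.

If $s\le2\lambda$, follow~\cite{KN}: keep $a=\lceil\lambda/s\rceil\le3\lambda/s$ bits of every part. Then $\ell=ta$ and $\Delta=ba$.

If $s>2\lambda$, we use an idea close to Feige's lightest-bin protocol~\cite{Fei}. Choose $a\ge1$ with $2^a\le s/\lambda<2^{a+1}$, and keep $a$ bits of every part. Put $\gamma=-\log(1-2^{-a})$, so that $\lambda\le\gamma s\le4\lambda$. For $y\in(\{0,1\}^a)^t$ consider the box $\{x:x_i\ne y_i\text{ for all }i\}$. A given $x$ lies in a random box with probability $2^{-\gamma t}$. By a union bound, some $K=\lceil ta2^{\gamma t}\rceil$ boxes cover all $2^{at}$ points.

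Output the index of the first box containing $x$, using $\ell=\lceil\log K\rceil$ bits. An $s$-where random source lies in any one box with probability at most $2^{-\gamma s}$. So we may take $\Delta=\ell-\lfloor\gamma s\rfloor\le\gamma b+\log(ta)+3$.
\end{proof}

\subsection{Electing a committee}

When $\beta$ is very small, we can do better by reading only a few parts, chosen so that usually none of them is bad. We use the following result~\cite[Theorem 1.2]{Meka}. There is $f:\{0,1\}^t\to\{0,1\}$ with $\Pr[f=1]\in[0.4,0.6]$ such that, for every $B$, uniform bits outside $B$ leave $f$ undetermined with probability at most $C|B|\log^2t/t$.

\begin{theorem}\label{up2}
Let $\eps\le\beta\le1/\log^3t$ and $\kappa'=\min\{b,\log(1/\eps)/\log(1/\beta)\}$. Then
$$2^{d^*}\le C\frac{\kappa'\beta^2}{\eps^2}\Big(m+\log^7\frac t\eps\Big).$$
\end{theorem}
\begin{proof}
For bounded $t$ this follows from Theorem~\ref{up1}, so assume $t$ is large.

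An \emph{election} applies $f$ a total of $h=\lceil2\log t\rceil$ times, each time to one fresh bit of every part. On uniform input, each outcome $v\in\{0,1\}^h$ has probability $\pi(v)\le0.6^h\le1/t$. So we can assign outcomes to parts greedily, giving each part total probability at most $2/t$. The part assigned to the outcome is the winner.

Fix the set $B$ of bad parts. Given the election bits outside $B$, call a value of $f$ \emph{open} if it is undetermined. This has probability at most $\tau=C\beta\log^2t$. By independence, an outcome $v$ is consistent with these bits with probability at most $\pi(v)(1+2.5\tau)^h=O(\pi(v))$. Hence each part is a possible winner with probability $O(1/t)$.

We fill a committee of $q$ seats in one of two ways.
\begin{itemize}
\item Take $q=2b$. Hold one election, and seat the winner and the $q-1$ parts that follow it cyclically.
\item Take $q=4\lceil\log(1/\eps)/\log(1/\beta)\rceil$. Hold a separate election for every seat.
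\end{itemize}
Use the smaller value, so that $q=O(\kappa')$. Given the election bits outside $B$, let $o\le qh$ be the number of open values, and let $\nu$ be the largest possible number of seats held by $B$. In both cases $\E\,o=O(q\beta\log^3t)$ and $\E\,\nu=O(q\beta)$. Also $\Pr[\nu>q/2]\le\eps$: it is $0$ in the first case, and at most $2^q(O(\beta))^{q/2}\le\beta^{q/4}$ in the second.

Let $a=2h+\lceil2(m+2\log\frac1\eps)/q\rceil$. Every part reserves $a$ fresh bits for every seat. Let $Z\in\{0,1\}^{qa}$ list the bits that the seated parts reserved for their seats, and output $\mathrm{Ext}(Z,J)$.

Condition on the election bits outside $B$. There are at most $2^o$ possible committees, and each has at least $q-\nu$ seats carrying independent uniform bits. So $Z$ has min-entropy at least $qa-\Delta$, where $\Delta=o+\nu a$. If $\nu\le q/2$, this is at least $m+2\log\frac1\eps$. Since $o$ and $\nu$ are integers, $\sqrt\Delta\le o+\nu\sqrt a$. By Lemma~\ref{ext}, the total error is at most
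$$2\eps+\frac{2(\E\,o+\sqrt a\,\E\,\nu)}{\sqrt D}=2\eps+O\Big(\frac{q\beta(\log^3t+\sqrt a)}{\sqrt D}\Big).$$
Take $D=\Theta(q^2\beta^2(\log^6t+a)/\eps^2)$, use $q=O(\log\frac1\eps)$, and rescale $\eps$.
\end{proof}

\section{Multimergers with large output need large seed}\label{sec:low}

In this section $E$ is a weak $(\eps,s)$-multimerger. Let $p_x$ be the distribution of $E(x,J)$, and let $\Gamma(x)$ be its support, so that $|\Gamma(x)|\le D$.

Both proofs hide a trace of $E(X,\cdot)$ inside random noise. The trace carries little information when $D$ is small. If it does not let us recover the outputs, then a coalition can use the noise as a test that it biases. If it does, then the outputs have little entropy.

\subsection{Every error below \texorpdfstring{$\beta$}{beta}}

\begin{theorem}\label{threshold}
If $\eps<\beta$ and $\delta=(\beta-\eps)/4$, then $D\ge\dfrac{2\delta m}{3\log(1/\delta)}$.
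\end{theorem}
\begin{proof}
Let $X$ be uniform and $Z=E(X,J)$. By (F1), some $S$ of size $s$ has $I(X_S;Z)\le(1-\beta)m$. Let $W_0$ contain each element of $[M]$ independently with probability $\delta$, and put $Y=W_0\cup\Gamma(X)$. Given $X$, the relative entropy of $Y$ from the law of $W_0$ is at most $D\log\frac1\delta$. Thus $I(X;Y\mid X_S)\le D\log\frac1\delta$.

Let $X'$ be a fresh sample from the law of $X$ given $(X_S,Y)$. Then $X'_S=X_S$ and $\Gamma(X')\subseteq Y$. Moreover,
\begin{equation}\label{eq:th}
I(X';Z)\le I(X_S;Z)+I(X;Y\mid X_S)\le(1-\beta)m+D\log\tfrac1\delta.
\end{equation}

Let $W_1=\{z:\Pr[Z=z]>1/(\delta M)\}$, which has size at most $\delta M$. Given $W_0$, the source $X'$ is still $s$-where random, so $\E\,p_{X'}(W_0\cup W_1)\le2\delta+\eps$. The remaining mass of $p_{X'}$ lies on $\Gamma(X)\setminus W_1$. Since $X$ and $X'$ are exchangeable,
$$\Pr[Z\in\Gamma(X')\setminus W_1]\ge1-2\delta-\eps=1-\beta+2\delta.$$
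For independent $Z$ and $X'$, this event has probability at most $D/(\delta M)$. By (F2) and~\eqref{eq:th},
$$2\delta m\le(D+1)\log\tfrac1\delta+d+1\le3D\log\tfrac1\delta.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem C]
For $\eps<\beta$, combine Theorems~\ref{up1} and~\ref{threshold}. For $\eps>\beta$, let the seed choose a part as uniformly as possible, and output $m$ of its bits. The error is at most $\beta+b/D$.
\end{proof}

\subsection{Two consequences of small error}

A coalition $B$ may choose its parts so as to maximize or minimize $p_x(W)$. Hence, for every $W\subseteq[M]$,
\begin{equation}\label{eq:basic}
\E_x\max_{y:\,y_{-B}=x_{-B}}p_y(W)\le\mu(W)+\eps,\qquad
\E_x\min_{y:\,y_{-B}=x_{-B}}p_y(W)\ge\mu(W)-\eps.
\end{equation}

\begin{lemma}\label{proj}
Let $W\subseteq[M]$, $\theta>0$ and $A=\{x:p_x(W)\ge\mu(W)+\theta\}$. Then $\mu(\Pi_{-B}A)\le7\eps/(\beta\theta)$ for every coalition $B$.
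\end{lemma}
\begin{proof}
Split $[t]$ into $r\le2/\beta$ coalitions. By~\eqref{eq:basic}, resampling one of them changes $p_x(W)$ by at most $2\eps$ in expected absolute value. Resampling all of them in turn, and using $|\E_xp_x(W)-\mu(W)|\le\eps$, gives $\E_x|p_x(W)-\mu(W)|\le(2r+1)\eps$. The maximum in~\eqref{eq:basic} is within $2\eps$ of $p_x(W)$ in $L^1$. So it is within $(2r+3)\eps\le7\eps/\beta$ of $\mu(W)$ in $L^1$, and Markov's inequality applies.
\end{proof}

For a finite set $L$ of vectors, let $\rad(L)=\E_\sigma\max_{u\in L}\langle\sigma,u\rangle\ge0$, where $\sigma$ is a vector of uniform signs. Encode $p_x$ by $u_x\in\{0,1\}^{[M]\times[D]}$, where $u_x(z,k)=1$ if and only if $Dp_x(z)\ge k$. Then $\|u_x-u_y\|_2^2=D\|p_x-p_y\|_1$. Define the \emph{width} of $B$ at $x$ by
$$w_B(x)=\tfrac1D\rad\{u_y:y_{-B}=x_{-B}\}.$$

\begin{lemma}\label{width}
For every coalition $B$, we have $\E_xw_B(x)\le2\eps$.
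\end{lemma}
\begin{proof}
The contraction principle~\cite[Section 4.2]{LT} states that $\rad(L)$ does not increase when a $1$-Lipschitz function is applied to each coordinate. For fixed $\sigma$, the map $\phi_z(a)=\sum_{k\le a}\sigma_{z,k}$ is $1$-Lipschitz on $\{0,\dots,D\}$. Let $\xi\in\{\pm1\}^M$ be uniform. Since $(\xi_z\sigma_{z,k})$ has the same law as $\sigma$,
$$Dw_B(x)=\E_\sigma\E_\xi\max_y\sum_z\xi_z\phi_z(Dp_y(z))\le D\,\E_\xi\max_y\langle\xi,p_y\rangle.$$
Now apply~\eqref{eq:basic} to $W=\{z:\xi_z=1\}$ and average over $\xi$.
\end{proof}

\subsection{Small width gives little information}

Let $U$ be a random vector with finite support, let $g$ be an independent standard Gaussian vector, and let $Y_\lambda=\lambda U+g$. Put $\mmse(\lambda)=\E\|U-\E[U\mid Y_\lambda]\|_2^2$. This function is nonincreasing, and the formula of Guo, Shamai and Verd\'u~\cite{GSV} states that
\begin{equation}\label{eq:immse}
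I(U;Y_\lambda)=\log e\int_0^\lambda v\,\mmse(v)\,dv.
\end{equation}

\begin{lemma}\label{channel}
If $U$ takes values in a set $L$ of $0/1$ vectors and $0<\lambda\le1$, then $I(U;Y_\lambda)\le45\lambda\rad(L)$.
\end{lemma}
\begin{proof}
The vector $\pi=\E[U\mid Y_\lambda]$ lies in the convex hull of $L$. Hence $\rad(L)\ge\sum_i\E[\operatorname{sign}(g_i)\pi_i]$.

Fix $i$, and condition on $U$ and on the other coordinates of $g$. By Bayes' rule, $\pi_i=ae^{\lambda g_i}/(a'+ae^{\lambda g_i})$ for some $a,a'\ge0$. Regard $V=\pi_i(1-\pi_i)$ as a function of $g_i$. Then $\pi_i'=\lambda V$ and $|V'|\le V$, so $V(0)e^{-|y|}\le V(y)\le V(0)e^{|y|}$. It follows that
$$\E[\operatorname{sign}(g_i)\pi_i]\ge\tfrac12\Pr[|g_i|\ge1]\big(\pi_i(1)-\pi_i(-1)\big)\ge\lambda V(0)/10,$$
while $\E V\le V(0)\E e^{|g_i|}\le3V(0)$.

Remove the conditioning and sum over $i$. Since $\mmse(\lambda)=\sum_i\E[\pi_i(1-\pi_i)]$, we get $\lambda\mmse(\lambda)\le30\rad(L)$. This holds for all $\lambda\le1$, so~\eqref{eq:immse} finishes the proof.
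\end{proof}

\subsection{Putting the bound together}

\begin{theorem}\label{main}
If $\eps\le c\beta$, every weak $(\eps,s)$-multimerger with $d<m$ satisfies
$$D\ge c\,\frac{\beta^2}{\eps^2}\cdot\frac ts\Big(m-d+\log\frac\beta\eps\Big).$$
Consequently, every strong one satisfies this bound with $m$ in place of $m-d$.
\end{theorem}
\begin{proof}
Let $X$ be uniform, $\lambda=36000\eps/\beta\le1$ and $Y=\lambda u_X+g$. Split $[t]$ into at most $2/\beta$ coalitions $B$. By (F1) and Lemmas~\ref{channel} and~\ref{width},
\begin{equation}\label{eq:info}
I(X;Y)\le\sum_BI(X_B;Y\mid X_{-B})\le\frac{180\lambda\eps D}\beta=O\Big(\frac{\eps^2D}{\beta^2}\Big).
\end{equation}
By~\eqref{eq:immse} and monotonicity, $I(X;Y)\ge\lambda^2\mmse(\lambda)/2$. Therefore $\mmse(\lambda)\le D/100$.

Let $X'$ be a fresh sample from the law of $X$ given $Y$. Then $\E\|u_X-u_{X'}\|_2^2=2\mmse(\lambda)$, so the expected statistical distance between $p_X$ and $p_{X'}$ is at most $1/100$. In particular, $p_X(\Gamma(X'))\ge0.9$ with probability at least $0.9$.

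We show that $X'$ must know a lot about each set $S$ of $s$ parts. Let
$$P(x')=\{x_S:p_x(\Gamma(x'))\ge0.9\},\qquad q=\frac M{2D},\qquad\theta=\frac{18\eps}\beta.$$
Any $q$ of the sets $\Gamma(x')$ have a union $W$ with $\mu(W)\le1/2$. So by Lemma~\ref{proj}, any $q$ of the sets $P(x')$ have a union of density at most $\theta$. Choose $q$ of them greedily, each covering as much new mass as possible, and call their union $P_0$. Then $\mu(P(x')\setminus P_0)\le\theta/q$ for every $x'$.

The event $X_S\in P(X')\setminus P_0$ has probability at least $0.9-\theta\ge1/2$. Under the product of the marginals it has probability at most $\theta/q$. By (F2), and since $\beta M/(\eps D)\ge144^2$,
$$I(X_S;X')\ge\frac12\log\frac q\theta-1\ge\frac14\log\frac{\beta M}{\eps D}.$$
Sum this over $\lfloor t/s\rfloor\ge t/(2s)$ disjoint sets $S$. By (F1), the sum is at most $I(X;X')\le I(X;Y)$. Comparing with~\eqref{eq:info} gives the theorem.
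\end{proof}

\section{Projections of covers}\label{sec:cover}

A \emph{restriction} $\rho$ assigns values to a set $\dom\rho$ of $|\rho|$ coordinates. We write $x^\rho$ for $x$ overwritten by $\rho$, and $\mu(A\mid\rho)=\Pr_x[x^\rho\in A]$.

\begin{theorem}\label{cover}
There is an absolute $c_0>0$ such that the following holds for every finite $\Omega$. Let $K\ge2$ satisfy $\log K\le c_0\beta\log t$. Suppose that $A_1,\dots,A_K\subseteq\Omega^t$ have $\mu(\Pi_{-B}A_v)\le1/2$ for all $v$ and all coalitions $B$. Then some restriction with $|\rho|\le b$ has $\sum_v\mu(A_v\mid\rho)\le1/10$. In particular, the sets do not cover $\Omega^t$.
\end{theorem}

\subsection{A low-degree inequality}

Let $f=\sum_{U\subseteq[t]}f^{=U}$ be the Efron--Stein decomposition. Define
$$f^{\le k}=\sum_{|U|\le k}f^{=U},\qquad N_\gamma f=\sum_U\gamma^{|U|}f^{=U},\qquad\nabla_Sf=\sum_{U\supseteq S}f^{=U}.$$
Thus $\nabla_S=\prod_{i\in S}(1-\E_{x_i})$. The next lemma is a form of global hypercontractivity~\cite{KLLM,Zhao}. We include a proof.

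\begin{lemma}\label{level}
Let $g:\Omega^t\to[0,1]$ satisfy $\E[g\mid x_S]\le\tau$ for all $|S|\le k$ and all $x_S$. Then $\|g^{\le k}\|_2^2\le6^k\tau^{1/3}\,\E g$.
\end{lemma}
\begin{proof}
We first show that every $f$ with values in a real Hilbert space $\mathcal H$ satisfies
\begin{equation}\label{eq:hyp}
\E\|N_{1/2}f\|^4\le\sum_S\E_{x_S}\big(\E_{x_{-S}}\|\nabla_Sf\|^2\big)^2.
\end{equation}
For $t=1$, write $f=a+\phi$ with $\E\phi=0$. Expanding, and using $2\|a\|\|\phi\|^3\le\|a\|^2\|\phi\|^2+\|\phi\|^4$, we get
$$\E\|a+\phi/2\|^4\le\|a\|^4+\tfrac74\|a\|^2\E\|\phi\|^2+\tfrac5{16}\E\|\phi\|^4\le(\E\|f\|^2)^2+\E\|\phi\|^4.$$
For $t>1$, let $N'$ be $N_{1/2}$ acting on $x'=(x_1,\dots,x_{t-1})$. The one-variable case bounds the left side of~\eqref{eq:hyp} by
$$\E_{x'}\big(\E_{x_t}\|N'f\|^2\big)^2+\E_{x_t}\E_{x'}\|N'\nabla_{\{t\}}f\|^4.$$
Induction, with $f$ viewed as taking values in $L^2(\Omega;\mathcal H)$, bounds the first term by the summands with $t\notin S$. Induction for each fixed $x_t$ bounds the second term by the summands with $t\in S$.

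Now take $f=N_2g^{\le k}$ and $\omega=\|g^{\le k}\|_2^2$. Only sets with $|S|\le k$ contribute to~\eqref{eq:hyp}. For fixed $x_S$, the functions $g^{=U}(x_S,\cdot)$ with $U\supseteq S$ are orthogonal. Also, $\nabla_Sg(x_S,\cdot)$ is a signed sum of $2^{|S|}$ functions, each with values in $[0,1]$ and mean at most $\tau$. Hence
$$\E_{x_{-S}}(\nabla_Sf)^2\le4^k\,\E_{x_{-S}}(\nabla_Sg)^2\le16^k\tau.$$
Moreover, $\sum_S\|\nabla_Sf\|_2^2=\sum_{|U|\le k}8^{|U|}\|g^{=U}\|_2^2\le8^k\omega$. So~\eqref{eq:hyp} gives $\|g^{\le k}\|_4^4\le128^k\tau\omega$. By H\"older's inequality, $\omega=\langle g,g^{\le k}\rangle\le(\E g)^{3/4}\|g^{\le k}\|_4$. Therefore $\omega^3\le128^k\tau(\E g)^3$.
\end{proof}

\subsection{Fixing against freeing}

\begin{proof}[Proof of Theorem~\ref{cover}]
Since $K\ge2$ and $c_0$ is small, $t$ is large, $b\ge t/\log t$ and $K\le t^{c_0}$. Put $\alpha=t^{-0.8}$ and $\alpha'=t^{-0.9}$.

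\emph{The game.} Fix one set $A=A_v$. For a set $T\subseteq[t]$ and a restriction $\rho$, let $h_{T,\rho}(x)$ be $1$ if some point of $A$ agrees with $x^\rho$ outside $T$, and $0$ otherwise. A maximizer chooses $T$, a minimizer simultaneously chooses $\rho$, and the payoff is
$$\E_xh_{T,\rho}(x)+\alpha|\rho|-\alpha'|T|.$$
By the minimax theorem this finite game has an equilibrium, which is a pair of independent random choices $(T,\rho)$. Define
$$G_S(x)=\E_{T,\rho}\,h_{T\cup S,\rho}(x),\qquad G=G_\emptyset,\qquad\eta=\E G.$$
The function $G_S$ increases with $S$ and does not depend on $x_S$.

Neither player gains by switching to the empty choice, so $\E|\rho|\le1/\alpha$ and $\E|T|\le1/\alpha'$. The maximizer does not gain by adding a fixed set $S$ to $T$. The minimizer does not gain by extending $\rho$ with fixed values $x_S$ on $S\setminus\dom\rho$. Thus, for all $S$ and $x_S$,
\begin{equation}\label{eq:dev}
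\E G_S\le\eta+\alpha'|S|,\qquad\E[G\mid x_S]\ge\eta-\alpha|S|.
\end{equation}

\emph{Low degrees carry little weight.} Let $k=\lfloor0.01\log t\rfloor$ and $g_i=G_{\{i\}}-G\in[0,1]$. By~\eqref{eq:dev}, $\E g_i\le\alpha'$, and for $|S|\le k$,
$$\E[g_i\mid x_S]\le\E G_{S\cup\{i\}}-\E[G\mid x_S]\le3k\alpha.$$
If $i\in U$, then $G^{=U}=-g_i^{=U}$. So Lemma~\ref{level} gives
\begin{equation}\label{eq:lowdeg}
\sum_{1\le|U|\le k}\|G^{=U}\|_2^2\le\sum_i\|g_i^{\le k}\|_2^2\le t\alpha'6^k(3k\alpha)^{1/3}\le t^{-0.1}.
\end{equation}

\emph{The mean $\eta$ is at most $1/(40K)$.} Suppose not. Let $R$ contain each coordinate independently with probability $\beta/8$. By~\eqref{eq:lowdeg}, if $c_0$ is small enough,
$$\E_R\operatorname{Var}\big(\E[G\mid x_{-R}]\big)=\sum_{U\ne\emptyset}(1-\beta/8)^{|U|}\|G^{=U}\|_2^2\le t^{-0.1}+e^{-\beta k/8}\le\frac{\eta^2}{100}.$$
So $\E[G\mid x_{-R}]\ge\eta/2$ with probability at least $0.96$ over $(R,x)$. For such $(R,x)$, with probability at least $\eta/2$ over $(T,\rho)$, some point of $A$ agrees with $x$ outside $R\cup T\cup\dom\rho$.

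Draw $q=\lceil8/\eta\rceil$ independent copies of $(T,\rho)$. Let $B$ be the union of $R$ with all their sets $T$ and $\dom\rho$. Then $x_{-B}\in\Pi_{-B}A$ with probability at least $0.96-e^{-4}>0.94$. Also $\E|B|\le b/8+2qt^{0.9}\le b/4$. Hence, with probability more than $1/2$, both $|B|\le b$ and $x_{-B}\in\Pi_{-B}A$. As $B$ is independent of $x$, this contradicts the hypothesis.

\emph{Combining the sets.} Draw the minimizer's equilibrium choice $\rho_v$ independently for each $v$. Let $\rho^*$ combine them, resolving conflicts arbitrarily. The point $x^{\rho^*}$ agrees with $x^{\rho_v}$ outside $S_v=\bigcup_{v'\ne v}\dom\rho_{v'}$, and $S_v$ is independent of $\rho_v$. The first inequality in~\eqref{eq:dev} therefore gives
$$\E\,\mu(A_v\mid\rho^*)\le\frac1{40K}+\alpha'\E|S_v|\le\frac1{40K}+Kt^{-0.1}\le\frac1{30K}.$$
Also $\E|\rho^*|\le Kt^{0.8}\le b/2$. By Markov's inequality, both required properties hold with probability at least $1-\frac13-\frac12>0$.
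\end{proof}

\subsection{The term \texorpdfstring{$\log t$}{log t}}

\begin{theorem}\label{logt}
If $\eps\le c\beta$, then $D\ge c\beta^3\log t/\eps^2$ for every weak $(\eps,s)$-multimerger with $d<m$, and hence for every strong one.
\end{theorem}
\begin{proof}
Let $\ell=\beta\log t$. By Theorem~\ref{main}, we may assume that $\ell\ge C\log(\beta/\eps)\ge C$. We may also assume $d\le c_0\ell/4$, since otherwise $D\ge2^{c_0\ell/4}\ge\ell\beta^2/\eps^2$. Discard output bits so that $M=2D$. Put $k=\min\{D,\lfloor c_0\ell/20\rfloor\}$ and $\theta=\frac1{12}\sqrt{k/D}$.

Fix $x$, choose uniform signs $\xi$, and let $W=\{z:\xi_z=1\}$. Then $p_x(W)-\mu(W)=\frac12\sum_za_z\xi_z$, where $a_z=p_x(z)-1/M$. On $\Gamma(x)$, the $a_z$ are positive and sum to at least $1/2$. Following Montgomery-Smith~\cite{MS}, split $\Gamma(x)$ into $k$ possibly empty groups of size at most $2D/k$. By the Paley--Zygmund inequality, each group independently has, with probability at least $3/32$,
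$$\textstyle\sum a_z\xi_z\ge\frac12\big(\sum a_z^2\big)^{1/2}\ge\frac12\sqrt{k/(2D)}\sum a_z.$$
The terms outside $\Gamma(x)$ have nonnegative sum with probability at least $1/2$. So $x$ belongs to $A_W=\{y:p_y(W)\ge\mu(W)+\theta\}$ with probability at least $2^{-5k}$.

There are at most $\binom{3D-1}D\le8^D$ different distributions $p_x$. By a union bound, some $K=3D\,2^{5k}$ of the sets $A_W$ cover $\Omega^t$. Since $\log K\le c_0\ell$, Theorem~\ref{cover} gives $W$ and a coalition $B$ with $\mu(\Pi_{-B}A_W)>1/2$. Lemma~\ref{proj} now yields $\eps/\beta>\sqrt{k/D}/168$. This rules out $k=D$, so $k=\Omega(\ell)$ and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
The upper bound is Theorem~\ref{up1}. The lower bound follows by averaging Theorems~\ref{main} and~\ref{logt}, since $m+\log\frac\beta\eps=\Omega_\delta(m+\log\frac1\eps)$.
\end{proof}

\section{Long outputs and few bad parts}\label{sec:long}

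In this section $E$ is a strong $(\eps,s)$-multimerger, $\beta\le1/2$ and $\eps\le c\beta$. We take widths after appending the seed to the output. Apart from coordinates that are always zero, $u_x$ is then the indicator of $\{(j,E(x,j)):j\in[D]\}$. Expectations over $j$ are uniform on $[D]$.

Theorem~\ref{main} is tight when a coalition has large width with probability about $\beta$, and negligible width otherwise. We give two reasons why a coalition may be able to do better. Both rest on measuring the entropy of one seed at a time.

\subsection{The entropy of a single seed}

We use the theorem of Bednorz and Lata\l a~\cite{BL}, combined with the majorizing measure theorem~\cite{Tal}. For every finite set $L$ of vectors there are sets $V_0,V_1,\dots$, with $|V_k|\le2^{2^k}$, such that every $u\in L$ can be written as $u'+u''$ with
$$\|u'\|_1\le C\rad(L),\qquad\sum_{k\ge0}2^{k/2}\operatorname{dist}_2(u'',V_k)\le C\rad(L).$$

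\begin{lemma}\label{seed}
Put $h_B(x)=\min\{m,\ C(Dw_B(x)^2+mw_B(x)+1)\}$. For every random $X\in\Omega^t$ and every $B$,
$$\E_jH(E(X,j)\mid X_{-B})\le\E\,h_B(X).$$
\end{lemma}
\begin{proof}
Condition on $X_{-B}$, let $w$ be the width, and apply the theorem above to the corresponding set of vectors $u_y$. For each $j$ we describe $E(y,j)$ by a prefix-free code. It suffices to bound the average length over $j$, for every $y$.

Write $u_y=u'+u''$. Let $v_k\in V_k$ be nearest to $u''$, at distance $\Delta_k$. Call $j$ \emph{noisy} if row $j$ of $u'$ has $\ell_1$ norm at least $1/4$. There are $O(wD)$ noisy rows. For these we write a flag and the $m$ output bits.

For any other $j$, take the first $k$ for which row $j$ of $u''-v_k$ has $\ell_2$ norm below $1/4$. Then $E(y,j)$ is the position of the only entry above $1/2$ in row $j$ of $v_k$. We write a flag, $k$ in unary, and the index of $v_k$, using at most $3\cdot2^k$ bits. A level $k\ge1$ is used by at most $16\Delta_{k-1}^2$ rows. The average length is therefore at most
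$$O(mw)+3+\frac{96}D\sum_{k\ge0}2^k\Delta_k^2=O(mw+1+Dw^2).\qedhere$$
\end{proof}

\subsection{A large coalition can steer the width towards itself}

\begin{theorem}\label{many}
If $\beta\log t\ge C\log(1/\beta)$ and $m\ge C/\beta$, then $D\ge c\beta m/\eps^2$.
\end{theorem}
\begin{proof}
Let $b'=\lfloor b/2\rfloor\ge b/3$. Split $[t]$ into sets $B_1,\dots,B_r$ of size at most $b'$, where $r\le4/\beta$. Put $A_v=\{x:w_{B_v}(x)>4\eps\}$. If $|B|\le b'$ and $x_{-B}\in\Pi_{-B}A_v$, then $w_{B\cup B_v}(x)>4\eps$. So $\mu(\Pi_{-B}A_v)\le1/2$, by Lemma~\ref{width}.

Theorem~\ref{cover}, with $b'$ in place of $b$, gives a restriction with $|\rho|\le b'$ and $\sum_v\mu(A_v\mid\rho)\le1/10$. The source $X=x^\rho$ is $s$-where random and has independent parts. By Fano's inequality, $\E_jH(E(X,j))\ge(1-\eps)m-1\ge m/2$. On the other hand, (F1) and Lemma~\ref{seed} give
$$\E_jH(E(X,j))\le\sum_v\E\,h_{B_v}(X)\le\frac m{10}+O\Big(\frac{D\eps^2+m\eps+1}\beta\Big).$$
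By the hypotheses on $\eps$ and $m$, this forces $D\eps^2/\beta=\Omega(m)$.
\end{proof}

\subsection{Small error forces a large committee}

The next proof shows that the output must typically draw its entropy from $\Omega(\kappa)$ parts. Otherwise all the parts it draws on are bad with probability much larger than $\eps$.

\begin{theorem}\label{few}
If $m\ge m_0(t,\eps)$, then $D\ge c\kappa\beta^2m/\eps^2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{main} we may assume $\kappa\ge10$. Let $k=\lfloor\kappa/5\rfloor$. Then $k\le b$, $k\beta\le1$ and $(\beta/e)^k\ge\beta^{5k/2}\ge\sqrt\eps$. Expectations over $B$ below are over uniform sets of size $b$.

Partition $\Omega^t$ into classes according to the values $h_B(x)$, for all coalitions $B$, rounded up to multiples of $\beta m/100$. The number of classes is bounded in terms of $t$. So for some $\Delta=O_t(1)$, the classes of density at least $2^{-\Delta}$ have total density at least $0.9$. We consider only these.

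For such a class $Q$, let $X$ be uniform on $Q$ and write $F_j=E(X,j)$. Define
$$\phi(B)=\E_jH(F_j\mid X_{-B}),\qquad T=T_Q=\{i:\phi(\{i\})\ge m/k\}.$$
By Lemma~\ref{seed}, $\phi(B)\le h_B(x)+\beta m/100$ for every $x\in Q$ and every coalition $B$. Call $Q$ \emph{narrow} if $|T|<k$ and $\E_jH(F_j\mid X_T)<m/3$. Call it \emph{wide} otherwise.

\emph{Narrow classes have total density at most $1/2$.} Suppose not. A uniform set of size $b$ contains a given set of size at most $k$ with probability at least $\binom bk/\binom tk\ge(\beta/e)^k$. So for some coalition $B_0$, the narrow classes with $T_Q\subseteq B_0$ have total density at least $\sqrt\eps/2$.

In each of these classes, $\E_jH(F_j\mid X_{B_0})<m/3$. Given $j$ and $X_{B_0}$, list the values of $F_j$ whose conditional probability is at least $2^{-2m/3}$. The list has size at most $2^{2m/3}$. By Markov's inequality, it contains $F_j$ with probability at least $1/2$ over $j$ and $X$.

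Take the union of these lists over the classes. By averaging, there is a value of $x_{B_0}$ such that, when the other parts are uniform, $E(x,J)$ lies in the union for seed $J$ with probability at least $\sqrt\eps/4$. This is an $s$-where random source, and the test has density $O_t(2^{-m/3})\le\eps$. So $\sqrt\eps/4\le2\eps$, which is false for small $\eps$.

\emph{Every wide class satisfies $\E_B\min\{\phi(B),m/k\}\ge\beta m/6$.} If $|T|\ge k$, then $B$ meets $T$ with probability at least $k\beta/2$. Since $\phi$ is monotone, the claim follows.

Otherwise, order the parts so that $T$ comes first. Put $a_i=0$ for $i\in T$, and
$$a_i=\max\{0,\ \E_jI(X_i;F_j\mid X_{<i})-\Delta\}\quad\text{for }i\notin T.$$
By the chain rule, $\sum_ia_i\ge m/3-t\Delta\ge m/4$. Suppose that $V$ contains all parts before $i$ but not $i$ itself. As $Q$ has density at least $2^{-\Delta}$, we have $H(X_i\mid X_V)\ge n-\Delta$, and so
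$$I(X_i;F_j\mid X_V)\ge n-\Delta-H(X_i\mid X_{<i},F_j)\ge I(X_i;F_j\mid X_{<i})-\Delta.$$
Expanding $\phi(B)$ by the chain rule now shows that $\phi(B)\ge a(B):=\sum_{i\in B}a_i$. In particular, every $a_i$ is at most $m/k$.

Scale the $a_i$ down to have sum $m/4$. Then $\E_Ba(B)=\beta m/4$, and
$$\E_Ba(B)^2\le\frac{\beta m}4\Big(\frac mk+\frac{\beta m}4\Big)\le\frac{\beta m}4\cdot\frac{5m}{4k}.$$
The claim follows from the inequality $\min\{u,m/k\}\ge u-ku^2/(4m)$.

\emph{Conclusion.} Wide classes have total density at least $0.4$, so $\E_B\E_x\min\{h_B(x),m/k\}\ge\beta m/20$. The definition of $h_B$ gives
$$\min\{h_B(x),m/k\}=O\big(w_B(x)\sqrt{Dm/k}+mw_B(x)+1\big).$$
By Lemma~\ref{width}, $\beta m=O(\eps\sqrt{Dm/k}+m\eps+1)$. Since $\eps\le c\beta$ and $m$ is large, $D=\Omega(k\beta^2m/\eps^2)$.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem B]
For part 1, Theorem~\ref{main} gives $2^{d^*}\ge c\beta^2tm/(s\eps^2)$. The upper bound exceeds this by a factor $O(\log^8(t/\eps))$, by Theorem~\ref{up1} if $\beta>1/\log^3t$ and by Theorem~\ref{up2} otherwise.

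For part 2 and large $m$, Theorem~\ref{up1} gives $2^{d^*}=O(\beta m/\eps^2)$, which matches Theorem~\ref{many} in the first case. In the second case, Theorem~\ref{up2} also gives $2^{d^*}=O(\kappa'\beta^2m/\eps^2)$. Since $\kappa=\min\{\kappa',1/\beta\}$, the smaller of the two upper bounds matches Theorem~\ref{few}.
\end{proof}

\end{document}
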